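\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\Et}{\widetilde{\mathbb E}}

\begin{document}
\title{The exact range of the integral formula for multiple summing norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all exponents $p,r$ and all Banach spaces $X$ for which the multiple $p$-summing norm of
$X$-valued multilinear operators on $\ell_r^N$ is, for every $N$, an $L_p$ norm with respect to some measure. In
particular, the formula of Carando, Dimant, Muro and Pinasco holds precisely when $X$ is isometric to a subspace
of $L_p$. For $X=\ell_q$ we find all exponents for which such a formula holds up to constants. We also compute
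the best constant in a wide range, bound it independently of $p$ and $q$ on Hilbert spaces, and find its order of
growth when it depends on the dimension.
\end{abstract}

\maketitle

\section*{Introduction}

Stable measures turn the norm of a linear functional into an average. Let $\K=\mathbb R$ or $\mathbb C$, let
$1\le s\le2$, and let $\mu_s^N$ be the law of $N$ independent copies of a rotation invariant $s$-stable variable in
$\K$. If $0<p<s$, or if $s=2$ and $p>0$, then
\begin{equation}\label{stable}
\Big(\int_{\K^N}|\langle a,z\rangle|^p\,d\mu_s^N(z)\Big)^{1/p}=c_{s,p}\|a\|_s ,
\end{equation}
where $c_{s,p}$ is the $L_p$ norm of one coordinate. We normalize the Gaussian measure by $c_{2,2}=1$.

Gordon \cite{Gor} and Pietsch (see \cite[22.4]{Pie}) computed the $p$-summing norms of certain linear operators
by averages of this kind. Carando, Dimant, Muro and Pinasco \cite[Theorem 1.2]{CDMP} obtained a multilinear
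version. They proved that the multiple $p$-summing norm of an $m$-linear operator $T$ on $\ell_r^N$ equals
\begin{equation}\label{defI}
I_p(T):=\frac1{c_{r',p}^m}\Big(\int_{(\K^N)^m}\|T(z^{(1)},\dots,z^{(m)})\|^p\,
d\mu_{r'}^N(z^{(1)})\dots d\mu_{r'}^N(z^{(m)})\Big)^{1/p}
\end{equation}
under two hypotheses. The first is that $r=2$ or $p<r'<2$. The second is that $T$ takes values in an
$\mathcal L_{q,1}^g$-space, such as $L_q$, with $q=2$, $q=p$ or $p<q<2$. For some further values of $q$ they showed
that the two quantities are equivalent, with constants independent of $N$ \cite[Proposition 1.3]{CDMP}. Other
descriptions of multiple summing operators on $\ell_r$ were given by Popa \cite{Pop14}, and $L_p$ norms of
multilinear operators have recently been studied in their own right by de Feo \cite{dF}.

The conditions in \cite{CDMP} are sufficient ones. Here we find necessary and sufficient conditions, allowing
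arbitrary exponents, an arbitrary range space and an arbitrary measure. Only two exact formulas exist. One is
\eqref{defI}, and it characterizes the subspaces of $L_p$. The other occurs at the endpoint $p=r'$, and it
characterizes the subspaces of quotients of $L_p$.

When the formula is not exact, one wants to know the size of the error. Consider $\ell_q$-valued operators on
Hilbert space, with $q\le p$. The proof in \cite{CDMP} bounds $\pi_p/I_p$ by $(c_{2,p}/c_{2,1})^m$, which grows like
$p^{m/2}$. We replace this by $21^m$. For $q\le 2$ we find the best constant, also on $\ell_r$, except for real
scalars with $p>4$. For $q>\max(p,2)$ we show that the ratio can be as large as a power of $N$, whatever measure
is used, and we determine that power.

The main results are Theorems \ref{exact} and \ref{constants}. They are stated in Section \ref{sec-main}, together
with applications to inclusion theorems and to a characterization of Hilbert spaces, and proved in Section
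\ref{sec-proofs}.

\section{Main results and some applications}\label{sec-main}

Throughout, $X$ is a nonzero Banach space over $\K$, $0<p<\infty$, $1\le r\le\infty$, and $s=r'$ is the conjugate
exponent. For a finite sequence in a Banach space $E$, put
$w_p((x_j))=\sup_{a\in B_{E'}}(\sum_j|a(x_j)|^p)^{1/p}$. The \emph{multiple $p$-summing norm} of an $m$-linear
operator $T\in\mathcal L(^mE;X)$ is
$$
\pi_p(T)=\sup\Big\{\Big(\sum_{j_1,\dots,j_m}\|T(x^1_{j_1},\dots,x^m_{j_m})\|^p\Big)^{1/p}:\
w_p((x^k_j)_j)\le1,\ 1\le k\le m\Big\},
$$
and $\Pi_p(^mE;X)$ is the space on which it is finite.

For a random vector $W$ in $E$, put $w_p(W)=\sup_{a\in B_{E'}}(\E|a(W)|^p)^{1/p}$. If $E$ is finite dimensional
and $W_1,\dots,W_m$ are independent with finite $p$-th moments, then
\begin{equation}\label{random}
\big(\E\|T(W_1,\dots,W_m)\|^p\big)^{1/p}\le\pi_p(T)\,w_p(W_1)\cdots w_p(W_m).
\end{equation}
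For finitely valued vectors this is the definition, and the general case follows by approximation in $L_p$; see
\cite[Proposition 3.1]{PG}.

Call $(r,p)$ \emph{admissible} if $r=2$ or $p<s<2$. For such pairs, \eqref{stable} and \eqref{random} give
$I_p(T)\le\pi_p(T)$ for every $X$, as observed in \cite{CDMP}. By a measure we mean a positive Borel measure, and
we write $\|T\|_{L_p(\nu)}=(\int\|T(\cdot)\|^p\,d\nu)^{1/p}$.

\begin{theorem}\label{exact}
Fix $p$, $r$, $X$ and $m\ge1$. There are measures $\nu_N$ on $(\K^N)^m$ such that
$$
\pi_p(T)=\|T\|_{L_p(\nu_N)}\qquad\text{for all $N$ and all }T\in\mathcal L(^m\ell_r^N;X)
$$
if and only if one of the following holds:
\begin{itemize}
\item[a)] $(r,p)$ is admissible and $X$ is isometric to a subspace of an $L_p$-space;
\item[b)] $p=r'$ and $X$ is isometric to a subspace of a quotient of an $L_p$-space.
\end{itemize}
In case a) we have $\pi_p(T)=I_p(T)$. In case b) we have
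$\pi_p(T)^p=\sum_{i_1,\dots,i_m}\|T(e_{i_1},\dots,e_{i_m})\|^p$.
\end{theorem}

For $X=\ell_q$, condition a) reduces to the list in \cite[Theorem 1.2]{CDMP}, so that list is complete. Condition a)
also covers, for instance, $\ell_a(\ell_b)$ with $1\le p\le a\le b\le2$, and every real two dimensional space when
$p\le1$.

To measure the failure of the formula for an admissible pair, let $K_{r,p}(X;m,N)$ be the least constant $K$ such
that
$$
I_p(T)\le\pi_p(T)\le K\,I_p(T)\qquad\text{for all }T\in\mathcal L(^m\ell_r^N;X).
$$
Put $K_{r,p}(X;m)=\sup_NK_{r,p}(X;m,N)$ and $K_{r,p}(X)=K_{r,p}(X;1)$. The symbols $\preceq$ and $\asymp$ denote
inequalities up to constants independent of the dimensions involved.

\begin{theorem}\label{constants}
Let $1\le p,q<\infty$, let $(r,p)$ be admissible, and put $t=\max(p,2)$.

$(i)$ If $q\le2$, then
$$
K_{r,p}(\ell_q;m)\ge\Big(\frac{c_{s,\min(p,2)}}{c_{s,\min(p,q)}}\Big)^m .
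$$
Equality holds for every $p$ if $\K=\mathbb C$, and for $p\le4$ if $\K=\mathbb R$.

$(ii)$ If $r=2$ and $q\le p$, then $K_{2,p}(\ell_q;m)\le21^m$.

$(iii)$ If $q>t$, then, with constants depending only on $p,q,r$,
$$
K_{r,p}(\ell_q;m,N)^{1/m}\asymp N^{\frac1r\left(1-\frac tq\right)} .
$$
The lower estimate remains true if $I_p$ is replaced by $\|\cdot\|_{L_p(\nu)}$, for any measure $\nu$ such that
$\|\cdot\|_{L_p(\nu)}\le\pi_p$ on $\mathcal L(^m\ell_r^N;\ell_q)$.
\end{theorem}

The three cases cover all exponents. For example, for complex $\ell_1$-valued operators on Hilbert space the best
constant is $(2/\sqrt\pi)^m$ for every $p\ge2$. By local factorization through $\ell_q^n$, the upper estimates pass
to $\mathcal L^g_{q,\lambda}$-spaces at the cost of one factor $\lambda$.

Two finite constants are left undetermined: that for $2<q<p$, and that for real scalars with $q<2$ and $p>4$. In
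both cases $r=2$, and our results show that the constant is $K^m$ for some $1<K\le21$.

We can now list all the exponents for which some integral formula holds up to constants.

\begin{corollary}\label{list}
Let $1\le p,q<\infty$, $1\le r\le\infty$ and $m\ge1$. There are measures $\nu_N$ such that
$\pi_p\asymp\|\cdot\|_{L_p(\nu_N)}$ on $\mathcal L(^m\ell_r^N;\ell_q)$ if and only if one of the following holds:
\begin{itemize}
\item[a)] $(r,p)$ is admissible and $q\le\max(p,2)$;
\item[b)] $p=r'$ and $\min(p,2)\le q\le\max(p,2)$;
\item[c)] $p=1$ and $r=\infty$.
\end{itemize}
\end{corollary}

Part $(ii)$ of Theorem \ref{constants} comes from an inequality valid for every range space. On Hilbert space it
sharpens the inclusion theorem $\pi_p\le\pi_q$.

\begin{theorem}\label{uniform}
Let $1\le q\le p<\infty$. Every linear operator $S:\ell_2^N\to X$ satisfies
\begin{equation}\label{sharpincl}
\pi_p(S)\le2\|S\|+19\sqrt{q/p}\;\pi_q(S).
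\end{equation}
Consequently, $K_{2,p}(X)\le21\,K_{2,q}(X)$.
\end{theorem}

The identity of $\ell_2^N$ shows that the order $\sqrt{q/p}$ is optimal. The closest earlier result known to us is
due to Lata{\l}a and Nayar \cite{LN}: $\pi_p(S)\le2\sqrt{e(n+p)/p}\,\|S\|$ for $p\ge2$ and operators of rank $n$.
Their estimate allows any domain, whereas \eqref{sharpincl} does not involve the rank.

For $r=2$ we can also describe the spaces with a finite constant in two general situations. The linear case of
$(i)$ below is classical \cite{CT,LP}, and the sufficiency in $(ii)$ is \cite[Corollary 2.7]{CDMP}.

\begin{proposition}\label{general}
Let $m\ge1$.

$(i)$ If $1\le p\le2$, then $K_{2,p}(X;m)<\infty$ if and only if $X$ has cotype $2$.

$(ii)$ If $p>2$ and $X$ has a $1$-unconditional basis, then $K_{2,p}(X;m)<\infty$ if and only if $X$ is
$p$-concave, that is, $(\sum_j\|f_j\|^p)^{1/p}\preceq\|(\sum_j|f_j|^p)^{1/p}\|$ for finite sequences in $X$.
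\end{proposition}

\subsection{Inclusion theorems}

The classes $\Pi_p(^mE;X)$ need not increase with $p$. Positive results under cotype assumptions appear in
\cite{BMP,PG,Pop09}, and \cite{CDMP} treats $\mathcal L_q^g$-spaces and $q$-concave sequence spaces. In part $(i)$
below, the larger exponent is not required to be admissible.

\begin{corollary}
$(i)$ Let $(r,q)$ be admissible, $r<\infty$ and $q\le p<\infty$. Then
$\pi_p(T)\le K_{r,q}(X)^m\pi_q(T)$ for $T\in\Pi_q(^m\ell_r;X)$. In particular, $\pi_p(T)\le\pi_q(T)$ if $X$ is a
subspace of an $L_q$-space.

$(ii)$ If $X$ has cotype $2$, the spaces $\Pi_p(^m\ell_2;X)$, $1\le p<\infty$, all coincide.
\end{corollary}

\begin{proof}
By density it suffices to work on $\ell_r^N$. Lemma \ref{iteration} below gives
$\pi_p(T)\le K_{r,q}(X)^mI_q(T)$. Together with $I_q\le\pi_q$ and Theorem \ref{exact}, this proves $(i)$. In
$(ii)$, Proposition \ref{general}, Theorem \ref{uniform} and Lemma \ref{iteration} give $\pi_p\asymp I_p$ for every
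$p$. The norms $I_p$ are mutually equivalent, by the Kahane and Minkowski inequalities applied in each variable.
\end{proof}

\subsection{Constants independent of the degree}

If $X$ is isomorphic to a subspace of $L_p$, Theorem \ref{exact} shows that $K_{r,p}(X;m)$ is bounded in $m$. For
$r=p=2$ the converse holds. Let $d(X)\in[1,\infty]$ be the Banach--Mazur distance from $X$ to a Hilbert space.

\begin{proposition}
We have $d(X)^{1/2}\le\sup_mK_{2,2}(X;m)\le d(X)$.
\end{proposition}

\begin{proof}
Call the supremum $K$. The upper bound follows from Theorem \ref{exact}. Kwapie\'n's theorem bounds $d(X)$ by the
product of the Gaussian type $2$ and cotype $2$ constants of $X$ (see \cite[Theorem 7.3.1]{HNVW}), so it suffices
to bound each of them by $K$. For cotype, take $m=1$ and use $w_2((e_j))=1$.

For type, let $v_1,\dots,v_N\in X$ and $T(z^{(1)},\dots,z^{(m)})=\sum_jz_j^{(1)}\cdots z_j^{(m)}v_j$. Apply
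\eqref{random} to one standard Gaussian vector $g$ and $m-1$ vectors of independent signs. This gives
$$
\E\Big\|\sum_jg_jv_j\Big\|^2\le K^2I_2(T)^2\le
K^2\Big(\sum_j\|v_j\|^2+c_{2,1}^{2m}\sum_{i\ne j}\|v_i\|\|v_j\|\Big),
$$
where the last step is the triangle inequality inside the integral. Since $c_{2,1}<1$, we conclude by letting
$m\to\infty$.
\end{proof}

For other admissible pairs, we do not know whether boundedness in $m$ forces $X$ to embed isomorphically in $L_p$.

\section{Proofs of the main results}\label{sec-proofs}

We write $|z|$ for the Euclidean norm and $g$ for a vector with law $\mu_2^N$. We use the following known facts.

\begin{itemize}
\item[(A)] Pietsch's domination theorem \cite[2.12]{DJT}, whose proof works for all $p>0$. For a linear
$S:\ell_r^N\to X$ there is a probability $\rho$ on $B_{\ell_s^N}$ with
$\|Sz\|^p\le\pi_p(S)^p\int|\langle a,z\rangle|^pd\rho(a)$. In particular, $\pi_p(S)\le\pi_q(S)$ for $q\le p$.
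\item[(B)] If every finite dimensional subspace of $X$ embeds isometrically in an $L_p$-space, so does $X$
\cite{DK,Sch}.
\item[(C)] For $1\le s\le\infty$, the spaces $\ell_s^N$ embed in $L_p$ with bounded distortion only if $s=p$, $s=2$
or $p<s<2$. In these cases $\ell_s$ embeds isometrically. See \cite[Section 6.4]{AK}; for $p<1$ use \eqref{stable}
and the fact that $L_p$ has cotype $2$.
\item[(D)] Kwapie\'n's theorem \cite{Kwa}. Let $1\le p<\infty$. We have
$\|u\otimes id_X:\ell_p^N(X)\to\ell_p^J(X)\|\le K\|u\|$ for all $N$, $J$ and $u:\ell_p^N\to\ell_p^J$ if and only if
$X$ is $K$-isomorphic to a subspace of a quotient of an $L_p$-space. For $p=1$ both conditions hold for every $X$,
with $K=1$.
\end{itemize}

The first lemma reduces the upper estimates to linear operators. Its proof is the induction used for scalar forms
in \cite{CDMP}.

\begin{lemma}\label{iteration}
Let $0<q\le p$ and let $\nu$ be a finite measure on $\K^N$. If $\pi_q(S)\le K\|S\|_{L_q(\nu)}$ for every linear
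$S:\ell_r^N\to X$, then $\pi_p(T)\le K^m\|T\|_{L_q(\nu^m)}$ for every $T\in\mathcal L(^m\ell_r^N;X)$.
\end{lemma}

\begin{proof}
For $m=1$ use (A). In general, take sequences with $w_p\le1$. The induction hypothesis, Minkowski's inequality and
the linear case give, in turn,
\begin{align*}
\Big(\sum_{j_1,\dots,j_m}\|T(x^1_{j_1},\dots,x^m_{j_m})\|^p\Big)^{1/p}
&\le K^{m-1}\Big(\sum_j\|T(x_j^1,\cdot)\|_{L_q(\nu^{m-1})}^p\Big)^{1/p}\\
&\le K^{m-1}\Big\|\Big(\sum_j\|T(x_j^1,\cdot)\|_X^p\Big)^{1/p}\Big\|_{L_q(\nu^{m-1})}\\
&\le K^m\|T\|_{L_q(\nu^m)}.\qedhere
\end{align*}
\end{proof}

If $\|T(z^{(1)},\dots,z^{(m)})\|=\prod_k\|S_kz^{(k)}\|$ with $S_k$ linear, then $\pi_p(T)=\prod_k\pi_p(S_k)$, and
likewise for $I_p$. This applies to
\begin{equation}\label{lift}
T(z^{(1)},\dots,z^{(m)})=z_1^{(2)}\cdots z_1^{(m)}\,Sz^{(1)} .
\end{equation}
For $\ell_q$-valued $S_k$ it also applies to $S_1\otimes\dots\otimes S_m$, which takes values in
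$\ell_q(\mathbb N^m)=\ell_q$. Combining these examples with Lemma \ref{iteration}, we get
\begin{equation}\label{powers}
K_{r,p}(X;1,N)\le K_{r,p}(X;m,N)\le K_{r,p}(X;1,N)^m,
\end{equation}
with equality on the right when $X=\ell_q$.

Next we identify the linear operators for which the formula is exact.

\begin{lemma}\label{equality}
Let $(r,p)$ be admissible and let $S:\ell_r^N\to X$ be linear. Then $\pi_p(S)=I_p(S)$ if and only if the range of
$S$ embeds isometrically in an $L_p$-space.
\end{lemma}

\begin{proof}
If the range embeds, then $\|Sz\|^p=\int|\langle a(\omega),z\rangle|^pd\omega$, where the coordinates of $a$ are
the images of $Se_1,\dots,Se_N$. Hence $\pi_p(S)^p\le\int\|a(\omega)\|_s^p\,d\omega$. The last integral is
$I_p(S)^p$, by \eqref{stable} and Fubini's theorem.

Conversely, suppose that $\pi_p(S)=I_p(S)$, and integrate the inequality in (A) against $\mu_s^N$. The left side
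gives $c_{s,p}^p\pi_p(S)^p$, and the right side gives at most the same number. So the two sides agree almost
everywhere. Both are continuous and $\mu_s^N$ has full support, so they agree everywhere. Thus
$Sz\mapsto\pi_p(S)\langle\cdot,z\rangle$ is a well defined linear isometry into $L_p(\rho)$.
\end{proof}

The following lemma deals with arbitrary measures. Its last part is a finite dimensional disjointness argument in
the spirit of Kadec and Pe{\l}czy\'nski.

\begin{lemma}\label{measures}
Suppose that for every $N$ there is a measure $\nu_N$ with
$$
\|T\|_{L_p(\nu_N)}\le\pi_p(T)\le K\|T\|_{L_p(\nu_N)},\qquad T\in\mathcal L(^m\ell_r^N;X).
$$

$(i)$ Either $(r,p)$ is admissible or $p=s$.

$(ii)$ If $(r,p)$ is admissible and $K=1$, then $\pi_p(S)=I_p(S)$ for every linear $S:\ell_r^N\to X$.

$(iii)$ If $p=s\ne2$, then $\pi_p(S)\le K(\sum_i\|Se_i\|^p)^{1/p}$ for every linear $S:\ell_r^k\to X$.
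\end{lemma}

\begin{proof}
Let $\nu$ be the image of $|z_1^{(2)}\cdots z_1^{(m)}|^p\,d\nu_N$ under the projection onto $z^{(1)}$. By
\eqref{lift}, $\nu$ satisfies the hypothesis for linear operators. Operators of rank one give
\begin{equation}\label{rankone}
K^{-1}\|a\|_s\le\|\langle a,\cdot\rangle\|_{L_p(\nu)}\le\|a\|_s .
\end{equation}
In particular $\int|z|^pd\nu<\infty$, and $(i)$ follows from (C).

$(ii)$ Let $r=2$. For every orthogonal or unitary $U$ we have
$\pi_p(S)^p=\pi_p(SU)^p=\int\|SUz\|^pd\nu$. Averaging over $U$ gives $\pi_p(S)=\beta I_p(S)$ with $\beta$
independent of $S$. Operators of rank one show that $\beta=1$.

Let $p<s<2$. By \eqref{rankone}, the measures $\nu$ and $c_{s,p}^{-p}\mu_s^N$ give the same integral to each
$|\langle a,z\rangle|^p$. Averaging over a Gaussian vector $a$, they give the same integral to $Q(z)^{p/2}$ for each
positive definite Hermitian form $Q$ (a quadratic form if $\K=\mathbb R$). Multiply both measures by $|z|^p$ and
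project them radially onto the unit sphere. The resulting finite measures agree on $(1+\tau B)^{p/2}$, for every
Hermitian form $B$ and small real $\tau$.

No coefficient of the binomial series vanishes, since $0<p/2<1$. So the two measures agree on all powers of $B$
and, by polarization, on all products of Hermitian forms. By the Stone--Weierstrass theorem they agree on every
continuous function that is invariant under unimodular scalars. The function $\|Sz\|^p$ is one of these.

$(iii)$ Fix $L$, and take $N$ so large that $k2^L$ independent uniform indices in $\{1,\dots,N\}$ are distinct with
probability at least $1/2$. For $n\le2^L$, let $a_1,a_2,\dots$ be independent copies of
$n^{-1/p}\sum_{l=1}^n\varepsilon_le_{i_l}$, with independent random signs $\varepsilon_l$ and uniform indices $i_l$.
Put
$$
\Delta_n=\E\int\min\big(|\langle a_1,z\rangle|,|\langle a_2,z\rangle|\big)^p\,d\nu(z).
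$$
We claim that $\Delta_n$ can be made arbitrarily small by choosing $L$, $N$ and $n$.

Suppose $p>2$. Averaging \eqref{rankone} over vectors of signs gives $\int|z|^pd\nu\le N$. The $l$-th largest
coordinate of $z$ has modulus at most $|z|/\sqrt l$. Therefore
$\Delta_1\le2N^{-1}\sum_{l\le N}l^{1-p/2}$, which tends to $0$.

Suppose $p<2$. For fixed $z$ let $G(\lambda)=N^{-1}\sum_i\min(1,|z_i|^2/\lambda^2)$. Truncation at $\lambda$ and
Chebyshev's inequality give $\mathbb P(|\sum_l\varepsilon_lz_{i_l}|>\lambda)\le nG(\lambda)$. Hence
$$
\E\min\big(|\langle a_1,z\rangle|,|\langle a_2,z\rangle|\big)^p\le
\int_0^\infty p\lambda^{p-1}\min\big(n^{-1},nG(\lambda)^2\big)\,d\lambda .
$$
The sum of $\min(n^{-1},nG^2)$ over $n=1,2,4,\dots$ is at most $4G$. Also
$\int_0^\infty p\lambda^{p-1}G\,d\lambda=\frac2{2-p}N^{-1}\sum_i|z_i|^p$. Using \eqref{rankone} we obtain
$\sum_{j=0}^L\Delta_{2^j}\le8/(2-p)$, and the claim follows.

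Now condition on all the indices in $a_1,\dots,a_k$ being distinct. For any $\eta>0$ we obtain disjointly supported
unit vectors $a_1,\dots,a_k\in\ell_p^N$ such that the functions $f_i=\langle a_i,\cdot\rangle$ satisfy
$\sum_{i<j}\int\min(|f_i|,|f_j|)^pd\nu\le\eta^p$. Let $Rz=\sum_if_i(z)Se_i$. Disjointly supported norming vectors for
the $a_i$ define an isometry $J:\ell_r^k\to\ell_r^N$ with $S=RJ$. At each $z$, split off the term of $Rz$ with the
largest $|f_i(z)|$. Since $\|f_i\|_{L_p(\nu)}\le1$, we get
$$
\pi_p(S)\le\pi_p(R)\le K\|R\|_{L_p(\nu)}\le K\Big(\sum_i\|Se_i\|^p\Big)^{1/p}+K\eta\sum_i\|Se_i\| .
$$
Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $p=s$. If $x_1,\dots,x_J\in\ell_r^N$ are the rows of a matrix $u$, then
$w_p((x_j))=\|u:\ell_p^N\to\ell_p^J\|$ and $(Sx_j)_j=(u\otimes id_X)(Se_i)_i$. So (D) says that
\begin{equation}\label{counting}
\pi_p(S)\le K\Big(\sum_i\|Se_i\|^p\Big)^{1/p}\quad\text{for all $N$ and all linear }S:\ell_r^N\to X
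\end{equation}
if and only if $X$ is $K$-isomorphic to a subspace of a quotient of an $L_p$-space.

If a) holds, Lemma \ref{equality} and \eqref{powers} give $\pi_p=I_p$. If b) holds, apply Lemma \ref{iteration} to
\eqref{counting} with $K=1$ and $\nu=\sum_i\delta_{e_i}$. The reverse inequality holds because $w_p((e_i))=1$.

Conversely, suppose that the measures exist, and apply Lemma \ref{measures} with $K=1$. If $(r,p)$ is admissible,
Lemma \ref{equality} shows that each finite dimensional subspace of $X$ embeds isometrically in an $L_p$-space, and
(B) gives a). Otherwise $p=s\ne2$ and \eqref{counting} holds with $K=1$, which gives b).
\end{proof}

We turn to the constants. For Theorem \ref{uniform}, the idea is to weight the probability by a power of an extremal
linear functional. Extremality then forces subgaussian moment bounds in the remaining directions.

\begin{proof}[Proof of Theorem \ref{uniform}]
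If $p<2q$, then \eqref{sharpincl} follows from $\pi_p\le\pi_q$. Assume $u:=p/2\ge q$. Take $(x_j)$ with
$w_p((x_j))\le1$ and $Sx_j\ne0$, and put $A=(\sum_j\|Sx_j\|^p)^{1/p}$. Let $W$ take the value $Ax_j/\|Sx_j\|$ with
probability $\|Sx_j\|^p/A^p$. Then $\|SW\|=A$ and $w_p(W)\le1$.

Regard $H=\mathbb R\oplus\ell_2^N$ as a real Hilbert space with inner product $(\cdot,\cdot)$, and let $P$ be its
projection onto $\ell_2^N$. Put $Z=1\oplus W$. Choose a unit vector $h\in H$ maximizing $\E|(Z,h)|^u$, and put
$\xi=(Z,h)$. Testing with $1\oplus0$ shows that $\E|\xi|^u\ge1$. Also $\|\xi\|_{L_p}\le\sqrt2$.

Let $\Et$ be the expectation with density $|\xi|^u/\E|\xi|^u$. Then $\Et|\xi|^u\le\E|\xi|^p\le2^u$, and Jensen's
inequality gives
\begin{equation}\label{half}
\Et|\xi|^{-1}\ge1/2 .
\end{equation}
The vector $V=Z/\xi-h$ is defined almost surely for the new probability and is orthogonal to $h$. For $a\perp h$,
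the maximality of $h$ gives
$$
\Et|1+(V,a)|^u\le\frac{\E|(Z,h+a)|^u}{\E|\xi|^u}\le(1+|a|^2)^{u/2}\le e^{u|a|^2/2}.
$$
Since $V\perp h$, the resulting bound holds for every $a\in H$. For real $y$, Bernoulli's inequality gives
$$
|1+y|^u+|1-y|^u\ge(1+|y|)^u\ge(u|y|/q)^q .
$$
Applying the bound to $\pm a$ with $|a|^2=q/u$, we find $\Et|(V,a)|^q\le2e^{q/2}(q/u)^q$. By homogeneity,
$$
\big(\Et|(V,a)|^q\big)^{1/q}\le2\sqrt{eq/u}\;|a|,\qquad a\in H.
$$
Treating real and imaginary parts separately, we get $w_q(PV)\le4\sqrt{eq/u}$ for the new probability.

Now $A/|\xi|=\|SP(h+V)\|\le\|S\|+\|SPV\|$. Take expectations and use \eqref{half} and \eqref{random}:
$$
A/2\le\|S\|+4\sqrt{2eq/p}\;\pi_q(S).
$$
Since $8\sqrt{2e}<19$, this proves \eqref{sharpincl}.

For the last assertion we need the standard fact that $c_{2,p}/\sqrt p$ is nonincreasing. To check it, let
$L(x)=\log\E|g_1|^{2x}$. Then $L''(x)=\sum_{j\ge0}(x+\alpha+j)^{-2}\le1/x$, where $\alpha=1/2$ for real and
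$\alpha=1$ for complex scalars. So $L(x)-x\log x$ is concave and vanishes at $0$, and its quotient by $x$ is
nonincreasing. It follows that
$$
\pi_q(S)\le K_{2,q}(X)\,I_q(S)\le K_{2,q}(X)\sqrt{p/q}\;I_p(S).
$$
Also $\|S\|\le I_p(S)$, by \eqref{stable}. Hence $K_{2,p}(X)\le2+19K_{2,q}(X)\le21K_{2,q}(X)$.
\end{proof}

The exact constant for $q<2<p$ requires a Khintchine inequality for weighted Gaussian measures, with no loss in the
constant.

\begin{lemma}\label{weighted}
Let $Q\ne0$ be a positive semidefinite Hermitian form on $\K^N$ and let $k>0$. If $\K=\mathbb R$, assume $k\le1$.
Let $\Et$ be the expectation with density $Q(g)^k/\E Q(g)^k$. Then, for $0<q<2$ and $a\in\K^N$,
$$
\big(\Et|\langle a,g\rangle|^q\big)^{1/q}\ge c_{2,q}\big(\Et|\langle a,g\rangle|^2\big)^{1/2}.
$$
\end{lemma}

\begin{proof}
We may assume that $Q(z)=\sum_i\sigma_i|z_i|^2$ and $|a|=1$. Put $\tau=|\langle a,g\rangle|^2$, and let $\delta=2$
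for real and $\delta=1$ for complex scalars. For $\lambda\ge0$, under the normalized weight $e^{-\lambda Q(g)}$ the
variable $\langle a,g\rangle$ is Gaussian with variance
$$
\beta(\lambda)=\sum_i\frac{|a_i|^2}{1+\delta\lambda\sigma_i}.
$$
Therefore, for $b>0$,
\begin{equation}\label{laplace}
\E[e^{-\lambda Q(g)}\tau^b]=\E\tau^b\;\E e^{-\lambda Q(g)}\;\beta(\lambda)^b .
\end{equation}
The function $\beta$ is the Laplace transform of a mixture of exponential laws, possibly with an atom at $0$. Every
such mixture is infinitely divisible, by the Goldie--Steutel theorem \cite{Ste}. So there is a nondecreasing
L\'evy process $(Y_b)_{b\ge0}$, independent of $g$, with $\E e^{-\lambda Y_b}=\beta(\lambda)^b$. By \eqref{laplace},
the law of $Q(g)$ under the weight $\tau^b/\E\tau^b$ is the law of $Q(g)+Y_b$. Consequently
\begin{equation}\label{subord}
\Et\tau^b=\E\tau^b\;\E e^{f(Y_b)},\qquad\text{where }\ e^{f(y)}=\frac{\E(Q(g)+y)^k}{\E Q(g)^k}.
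\end{equation}

We have $f(0)=0$, and $f$ is concave on $[0,\infty)$. For $k\le1$ this holds because $e^f$ is itself concave. For
complex scalars the $|g_i|^2$ are independent exponential variables. Then $e^f$ is a multiple of a marginal of the
log-concave function $(y+\sum_i\sigma_ix_i)^k\exp(-\sum_ix_i)$ on $[0,\infty)^{N+1}$, so it is log-concave by
Pr\'ekopa's theorem.

Let $b=j/n<1$ be rational. Arrange the increments $Y_{i/n}-Y_{(i-1)/n}$, $1\le i\le n$, in a circle, and let
$Z_1,\dots,Z_n$ be the sums of $j$ consecutive ones. Each $Z_l$ has the law of $Y_b$. Moreover $0\le Z_l\le Y_1$ and
$\sum_lZ_l=jY_1$, so concavity gives $\sum_lf(Z_l)\ge jf(Y_1)$.

Finner's inequality \cite{Fin} states that $\E\prod_lh_l^{1/j}\le\prod_l(\E h_l)^{1/j}$ if the $h_l$ are nonnegative
functions of independent variables and each variable enters exactly $j$ of them. Hence
$$
\E e^{f(Y_1)}\le\E\prod_{l=1}^ne^{f(Z_l)/j}\le\big(\E e^{f(Y_b)}\big)^{1/b}.
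$$
By \eqref{subord} and $\E\tau=1$, this says that $\Et\tau^b\ge\E\tau^b\,(\Et\tau)^b$. By continuity the same holds
for $b=q/2$.
\end{proof}

We combine this with a change of density, in the manner of Maurey's factorization theorem.

\begin{lemma}\label{density}
Let $1\le q<2<p$, with $p\le4$ if $\K=\mathbb R$. Then $K_{2,p}(\ell_q)\le1/c_{2,q}$.
\end{lemma}

\begin{proof}
By truncation it is enough to consider $S=(\phi_1,\dots,\phi_n):\ell_2^N\to\ell_q^n$ with all $\phi_i\ne0$. For a
probability vector $w$ with positive entries, Jensen's inequality gives
$$
\|Sz\|_q^2\le Q_w(z):=\sum_iw_i^{1-2/q}|\phi_i(z)|^2 .
$$
We have $Q_w(z)=|Rz|^2$ for an operator $R$ into a Hilbert space. So (C) and Lemma \ref{equality} yield
\begin{equation}\label{dom}
\pi_p(S)\le\pi_p(R)=c_{2,p}^{-1}\big(\E Q_w(g)^{p/2}\big)^{1/p}.
\end{equation}
The right side tends to infinity at the boundary of the simplex, so it has an interior minimizer $w$. Write
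$Q=Q_w(g)$, and define $\Et$ as in Lemma \ref{weighted} with $k=p/2-1$. The Lagrange condition reads
$\Et|\phi_i(g)|^2=\Lambda w_i^{2/q}$ for all $i$. Multiplying by $w_i^{1-2/q}$ and summing shows that
$\Lambda=\Et Q$.

By Lemma \ref{weighted}, $\Et|\phi_i(g)|^q\ge c_{2,q}^q\Lambda^{q/2}w_i$. Summing over $i$, we obtain
$$
c_{2,q}^2\,\Et Q\le\big(\Et\|Sg\|_q^q\big)^{2/q}\le\Et\|Sg\|_q^2 .
$$
In terms of the original probability, and by H\"older's inequality,
$$
c_{2,q}^2\,\E Q^{p/2}\le\E\big[Q^{p/2-1}\|Sg\|_q^2\big]\le
\big(\E Q^{p/2}\big)^{1-2/p}\big(\E\|Sg\|_q^p\big)^{2/p}.
$$
Together with \eqref{dom}, this gives $c_{2,q}\,\pi_p(S)\le I_p(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constants}]
By \eqref{powers} we may take $m=1$, except in the assertion about arbitrary measures.

$(i)$ For $p\le q\le2$ the constant is $1$, by (C) and Theorem \ref{exact}. Let $q<p$. If $p\le2$, then
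$$
\pi_p(S)\le\pi_q(S)=I_q(S)\le(c_{s,p}/c_{s,q})\,I_p(S).
$$
If $p>2$, then $r=2$. The upper bound is Lemma \ref{density} for $q<2$, and Theorem \ref{exact} for $q=2$.

For the lower bound let $S:\ell_r^N\to\ell_q^N$ be the identity. Let $W$ have independent coordinates, uniformly
distributed on the unimodular scalars. Then $w_p(W)\le B$, where $B=1$ for $p\le2$ and $B=c_{2,p}$ for $p>2$. The
first case follows from $\|a\|_2\le\|a\|_s$. The second is the sharp Khintchine inequality; see \cite{Haa} for real
and \cite{BC,KK} for complex scalars. By \eqref{random}, $\pi_p(S)\ge N^{1/q}/B$.

On the other hand, the law of large numbers in $L_{p/q}$ gives $N^{-1/q}I_p(S)\to c_{s,q}/c_{s,p}$. Thus
$K_{r,p}(\ell_q)\ge c_{s,p}/(Bc_{s,q})$, which is the stated value.

$(ii)$ Apply Theorem \ref{uniform} and $K_{2,q}(\ell_q)=1$.

$(iii)$ We begin with the lower estimate, for a general $\nu$. By \cite{BGN}, an $n\times k$ matrix of independent
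signs has expected norm at most $C_u\max(k^{1/2},n^{1/u})$ from $\ell_2^k$ to $\ell_u^n$, for $2\le u<\infty$. Let
$M=\lfloor N^{t/r}\rfloor$ and let $A$ be an $M\times N$ matrix of independent signs. If $r=2$, apply the estimate to
$A$ with $u=t$. If $r>2$, then $t=2$ and $r<\infty$, and we apply it to the transpose with $u=r$. In both cases,
with probability at least $1/2$,
$$
\|A:\ell_s^N\to\ell_t^M\|\preceq N^{1/r}.
$$
Condition on this event, and regard $A$ as an operator from $\ell_r^N$ to $\ell_q^M$. Its rows $y_j$ satisfy
$w_t((y_j))\preceq N^{1/r}$ and $\|Ay_j\|_q\ge N$. Hence
$$
\pi_p(A)\ge\pi_t(A)\ge c\,M^{1/t}N^{1/s}.
$$
Conditioning at most doubles the expectation of a nonnegative variable. Since $p<q$, two applications of
Khintchine's inequality give
$$
\E\|Az\|_q^p\preceq M^{p/q}|z|^p\preceq M^{p/q}\,\E|\langle\varepsilon,z\rangle|^p,
$$
where $\varepsilon$ is a vector of independent signs.

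Let $T=A_1\otimes\dots\otimes A_m$, with independent copies of the conditioned matrix. For any vectors of signs
$\varepsilon^{(k)}$, the form $\prod_k\langle\varepsilon^{(k)},z^{(k)}\rangle$ has $\pi_p$ norm $N^{m/s}$, so its
$L_p(\nu)$ norm is at most $N^{m/s}$. Therefore
$$
\E\|T\|_{L_p(\nu)}^p\le(CM^{1/q}N^{1/s})^{mp},\qquad\text{while}\quad\pi_p(T)\ge(c\,M^{1/t}N^{1/s})^m .
$$
Since $M^{1/t-1/q}\asymp N^{(1-t/q)/r}$, some realization of $T$ proves the lower estimate.

For the upper estimate, suppose first that $r=2$. Write $S=(d_i\phi_i)_i$, with functionals $\phi_i$ of norm one
and $d_i\ge0$, and normalize by $\sum_id_i^q=1$. Kahane's inequality gives $I_p(S)\asymp I_q(S)=1$. Let
$R=(d_i^{q/t}\phi_i)_i:\ell_2^N\to\ell_t$. Then $\|Sz\|_q\le|z|^{1-t/q}\|Rz\|_t^{t/q}$, and H\"older's inequality
gives
$$
\pi_p(S)\le\pi_p(id_{\ell_2^N})^{1-t/q}\,\pi_p(R)^{t/q}.
$$
Both $\ell_2$ and $\ell_t$ embed isometrically in $L_p$. So
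$\pi_p(id_{\ell_2^N})=I_p(id_{\ell_2^N})\asymp\sqrt N$ and $\pi_p(R)=I_p(R)\asymp I_t(R)=1$, as required.

Now let $r>2$, so that $1\le p<s<2$. We use two standard estimates for stable sums \cite[Chapters 5 and 9]{LT}. In
every Banach space $(\sum_i\|Se_i\|^s)^{1/s}\preceq I_p(S)$, and in Hilbert space the reverse inequality also holds.
Given $(x_j)\subset\ell_r^N$ with $w_p((x_j))\le1$, consider the map
$$
U:(v_i)_{i\le N}\longmapsto\Big(\sum_ix_j(i)v_i\Big)_j .
$$
By Lemma \ref{equality} and the Hilbert space estimate, $\|U:\ell_s^N(\ell_2^n)\to\ell_p(\ell_2^n)\|\preceq1$. By
the triangle and H\"older inequalities, $\|U:\ell_s^N(\ell_\infty^n)\to\ell_p(\ell_\infty^n)\|\le N^{1/r}$. Complex
interpolation, after complexification if necessary, gives
$$
\|U:\ell_s^N(\ell_q^n)\to\ell_p(\ell_q^n)\|\preceq N^{(1-2/q)/r}
$$
uniformly in $n$. Taking $v_i=Se_i$, we conclude that $\pi_p(S)\preceq N^{(1-2/q)/r}I_p(S)$.
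\end{proof}

\begin{proof}[Proof of Corollary \ref{list}]
Condition a) is sufficient by Theorem \ref{constants} $(i)$ and $(ii)$. Under b), fact (C) and duality show that
$\ell_q$ is a subspace or a quotient of $L_p$. Under c), it is a quotient of $\ell_1$. In both cases Theorem
\ref{exact} applies.

Conversely, rescale the measures so that Lemma \ref{measures} applies. If $(r,p)$ is admissible, Theorem
\ref{constants} $(iii)$ forces a). Otherwise $p=s\ne2$ and \eqref{counting} holds, so $\ell_q$ is isomorphic to a
subspace of a quotient of an $L_p$-space. For $p>1$ such spaces have type $\min(p,2)$ and cotype $\max(p,2)$, which
gives b). For $p=1$ we are in case c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{general}]
By \eqref{powers} we may take $m=1$.

$(i)$ On Hilbert space $\pi_p\asymp\pi_2$ for $1\le p\le2$ \cite[11.16]{DJT}, and $I_p\asymp I_2$. So we may take
$p=2$. If $w_2((x_j))\le1$ and the $\gamma_j$ are independent standard Gaussian variables, then the covariance of
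$\sum_j\gamma_jx_j$ is at most the identity. Hence $\E\|\sum_j\gamma_jSx_j\|^2\le I_2(S)^2$. It follows that
$K_{2,2}(X)$ is at most the Gaussian cotype $2$ constant of $X$. The choice $x_j=e_j$ gives the reverse inequality.

$(ii)$ Only the necessity remains to be proved. If $K_{2,p}(X)<\infty$, testing on $(e_j)$ shows that $X$ has
Gaussian cotype $p$. By the Maurey--Pisier theorem, Gaussian and Rademacher averages in $X$ are then equivalent
(see \cite[Chapter 9]{LT}).

By density, it suffices to consider $f_1,\dots,f_n\in X$ with finite support. Let $d=(\sum_j|f_j|^p)^{1/p}$, and let
$S$ be the diagonal operator with entries $d_i$, defined on $\ell_2$ over the support of $d$. By unconditionality,
$I_p(S)\preceq\|d\|$. Let $J$ be uniform on $\{1,\dots,n\}$, let $\varepsilon_i$ be random signs, all independent,
and put $W=n^{1/p}(\varepsilon_if_J(i)/d_i)_i$. Then $\E\|SW\|^p=\sum_j\|f_j\|^p$. For $|a|=1$, the inequalities of
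Khintchine and Jensen give
$$
\E|\langle a,W\rangle|^p\preceq\sum_j\Big(\sum_i|a_i|^2\frac{|f_j(i)|^2}{d_i^2}\Big)^{p/2}
\le\sum_i|a_i|^2\sum_j\frac{|f_j(i)|^p}{d_i^p}=1 .
$$
By \eqref{random}, $(\sum_j\|f_j\|^p)^{1/p}\preceq\pi_p(S)\preceq\|d\|$. So $X$ is $p$-concave.
\end{proof}

\end{document}
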